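\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\VVV}{\mathcal V}
\newcommand{\NNN}{\mathcal N}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Anti-Zariski multiples]{Anti-Zariski multiples of plane curves with nodes and cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large $d$, we construct $2^{cd^2}$ irreducible plane curves of degree $d$ with only nodes and cusps that have the same braid monodromy type, and hence are isotopic, but no two of which are joined by an equisingular deformation. Here $c>0$ is an absolute constant. The order $d^2$ of the exponent is optimal.
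\end{abstract}
\maketitle

\section{Introduction}

We work over $\C$, and all cusps are ordinary. Let $\VVV(d,\delta,\kappa)$ be the variety of irreducible plane curves of degree $d$ whose singular points are $\delta$ nodes and $\kappa$ cusps. Two members $C$ and $C'$ have the same \emph{deformation type} if they lie in one connected component, and the same \emph{homeomorphism type} if $(\P^2,C)\cong(\P^2,C')$. Between these notions lies the \emph{braid monodromy type}. This is the factorization of the full twist defined by a generic projection, taken up to Hurwitz moves and conjugation. It depends only on the deformation type. Members with the same braid monodromy type are ambiently isotopic \cite[Theorem 7.1]{KT}, and even symplectically isotopic \cite[Section 4]{KK2}.

For $\kappa=0$ there is only one deformation type \cite{Ha}. Zariski's sextics \cite{Za} show that cusps change this. Since the work of Artal Bartolo \cite{Ar}, many \emph{Zariski multiples} have been found, that is, sets of curves with the same combinatorial type and different homeomorphism types; see \cite{ACT}. Shimada \cite{Shi} studied the unions of a smooth quartic with bitangents and $4$-tangent conics. He proved that their homeomorphism types determine their deformation types, and that the number of types grows polynomially in the degree. Degtyarev \cite{De} found $2^{cd}$ deformation types of irreducible curves with the same singularities, one of which has multiplicity $d-3$. For curves with only nodes and cusps, L\"onne and Penegini \cite{LP} found Zariski multiples of size $2^{d^{1/2-\varepsilon}}$.

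These results lead to two questions. How many deformation types can there be? How many of them can topology tell apart? It is known that topology cannot separate them all. Kharlamov and Kulikov \cite{KK1} found complex conjugate cuspidal curves that are not isotopic, and Catanese \cite[Corollary 4.1]{Ca} used Manetti's surfaces to obtain isotopic branch curves of different deformation types. Ren and Shustin \cite{RS} call two curves with the same homeomorphism type and different deformation types an \emph{anti-Zariski pair}. We impose a stronger condition.

\begin{definition}
A \emph{strong anti-Zariski multiple} is a subset of some $\VVV(d,\delta,\kappa)$ whose members have the same braid monodromy type and pairwise different deformation types.
\end{definition}

We prove the following.

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $d$, some $\VVV(d,\delta,\kappa)$ contains a strong anti-Zariski multiple of size at least $2^{cd^2}$. The connected component through each of its members is a single $\PGL_3(\C)$-orbit, and has the expected dimension $d(d+3)/2-\delta-2\kappa=8$.
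\end{theorem}

A short complementary estimate shows that the exponent has the right order.

\begin{theorem}\label{thm:main2}
The number of irreducible components of $\VVV(d,\delta,\kappa)$ is at most $2^{O(d^2)}$, uniformly in $\delta$ and $\kappa$.
\end{theorem}

Thus the largest number of deformation types in a variety $\VVV(d,\delta,\kappa)$ is $2^{\Theta(d^2)}$, and this rate is already attained inside one symplectic isotopy class. In particular, complex conjugation accounts for almost none of these anti-Zariski pairs; compare the question in \cite[Introduction]{RS}. Our constant $c$ is very small, and we do not compute it.

The main tool is patchworking, due to Viro \cite{Vi} and, for singular curves, to Shustin \cite{Shu}. We use the language of tropical curves \cite{Mi}; for curves with one cusp see \cite{GS}. Patchworking normally produces a family depending on a small parameter, so it does not produce rigid curves such as those of \cite{KS}. We therefore use a subdivision that carries no strictly concave piecewise linear function, but fails to do so only by an exponentially small error. The gluing equations then force the parameter to take a definite, very small value. The pieces to be glued come from dessins d'enfants, which were used for trigonal curves in \cite{De}. Their positions are fixed by incidences, in the spirit of von Staudt and Mn\"ev \cite{Mn}. Rotating the pieces independently gives many rigid curves. These differ by partial conjugations of the braid monodromy, the operation behind the non-isotopic symplectic curves of \cite{Mo,ADK}. In our situation the partial conjugations turn out to be products of Hurwitz moves.

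Sections~\ref{sec:blocks} and~\ref{sec:patch} provide the pieces and the gluing statement. The tropical curve is constructed in Section~\ref{sec:network} and put in general position in Section~\ref{sec:general}. Braid monodromies are compared in Section~\ref{sec:monodromy}, and the theorems are proved in Section~\ref{sec:proof}. All implied constants are independent of $d$.

\section{Blocks}\label{sec:blocks}

We write $z=(x,y)$. Let $f$ be a Laurent polynomial whose Newton polygon $\sigma$ is $2$-dimensional and has only edges of lattice length $1$. Let $\Gamma(\sigma)$ be the space of Laurent polynomials supported in $\sigma$. The \emph{star} of $f$ is the set of primitive outer normal vectors of $\sigma$. Their sum is zero.

\begin{definition}
We call $f$ a \emph{block} if the curve $f=0$ in $(\C^\times)^2$ has only nodes and cusps as its singular points $p$, and the natural map
\begin{equation}\label{eq:T1}
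\Gamma(\sigma)\to\bigoplus\nolimits_p\mathcal O_p/(f,f_x,f_y)
\end{equation}
is surjective, with kernel spanned by $f$, $xf_x$, $yf_y$.
\end{definition}

This notion is invariant under $\GL_2(\Z)$ and under multiplication by monomials.

\begin{example}
The polynomial $1+x+y$ is a block. Its star, and the images of that star under $\GL_2(\Z)$, are called \emph{trivalent}.

Let $a,b$ be primitive vectors with $|\det(a,b)|=m>0$. Then $(1+z^a)(1+z^b)$ is a block, called a \emph{plain crossing}. Indeed, its $m$ nodes form a coset of the finite group dual to $\Z^2/\langle a,b\rangle$, and the $m+3$ lattice points of $\sigma$ represent all characters of this group.
\end{example}

A set of vectors with sum zero is a \emph{star of type $(m,m';e)$} if, after a transformation in $\GL_2(\Z)$, it consists of two vectors $(-1,*)$ differing by $(0,m)$, two vectors $(1,*)$ differing by $(0,m')$, and $e$ of the two vectors $(0,\pm1)$.

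\begin{proposition}\label{prop:blocks}
Every star of one of the types
\[
(m,m+2s;0)\ \ (m,s\ge1),\qquad (1,4;1),\qquad (4,5;1),\qquad (m,m;2)\ \ (m\ge5)
\]
is the star of an irreducible block.
\end{proposition}

\begin{proof}
We first draw a connected graph on the sphere with two faces of degrees $m,m'$ and $e$ further faces of degree $1$. All valences will be at most $3$, and some valence will be odd. By a lollipop we mean an edge with a loop at its far end. In the four cases we take, respectively:
\begin{itemize}
\item an $m$-cycle with a path of $s$ edges attached;
\item a loop with a lollipop attached;
\item a $2$-cycle with an edge attached on one side and a lollipop on the other;
\item an $(m-3)$-cycle with a lollipop attached on each side.
\end{itemize}
Different attachments are made at different vertices. Let $q$ be the number of edges. By the Riemann existence theorem (see \cite{LZ}), the graph is $\beta^{-1}[0,1]$ for a rational function $\beta(x)$ branched only over $0,1,\infty$. It has $q$ double zeros. The multiplicities over $1$ are the valences, and the orders of the poles are the degrees of the faces. Put the poles of orders $m,m'$ at $0,\infty$. Then $\beta=b^2/4ac$, where $a(x),b(x),c(x)$ have only simple and pairwise distinct roots in $\C^\times$, and
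\[
f=a(x)y^2+b(x)y+c(x)
\]
has the prescribed star. The roots of $b^2-4ac$ in $\C^\times$ are the vertices of the graph. Hence $f$ is irreducible, and its singular points are a node for each vertex of valence $2$ and a cusp for each vertex of valence $3$.

The source of \eqref{eq:T1} has dimension $q+e+3$. The target has dimension $\sum(\text{valence}-1)=q+e$, by Euler's formula. So it suffices to compute the kernel. Let $\dot f$ lie in it, and let $\dot\beta$ be the corresponding variation of $\beta$. Completing the square shows that $\dot\beta$ vanishes at each vertex at least to the same order as $\beta'$. It also vanishes at the zeros of $b$, and has at most double poles at the zeros of $ac$. Thus $\dot\beta/\beta'$ is regular on $\C^\times$, and it is $O(x)$ at $0$ and at $\infty$. It is therefore a constant multiple of $x$. After subtracting a multiple of $xf_x$ from $\dot f$, we have $2\dot b/b=\dot a/a+\dot c/c$. The three quotients have no poles in common, so they are constants. Hence $\dot f$ is a combination of $f$ and $yf_y$.
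\end{proof}

\begin{example}\label{ex:g}
Put $u_0=2\sqrt{-1}/\sqrt3$ and
\[
P(u)=2-4\Bigl(\frac{u-u_0}{2-u_0}\Bigr)^3,\qquad g(x,y)=y^2+x^3P(x+x^{-1})\,y+x^6 .
\]
We have $P(u_0)=2$ and $P(\pm2)=-2$. Hence $\beta=P(x+x^{-1})^2/4$ is branched only over $0,1,\infty$, its zeros are double, and its multiplicities over $1$ are $3,3,2,2,1,1$. By the proof above, $g$ is an irreducible block with two cusps and two nodes. Its star is $\{\pm(1,0),\pm(1,6)\}$. We will use two properties.
\begin{enumerate}[{\rm(a)}]
\item The coefficients of $y^2$ and $x^6$ are $1$, while those of $y$ and $x^6y$ have absolute value $3\sqrt3/16\neq1$.
\item The six blocks $g(\zeta x,y)$ with $\zeta^6=1$ are distinct, but they have the same coefficients at the vertices of the Newton polygon.
\end{enumerate}
\end{example}

\section{Patchworking}\label{sec:patch}

We fix a finite set of blocks, and logarithms of their vertex coefficients. Let $\Delta_d$ be the triangle with vertices $(0,0),(d,0),(0,d)$. A \emph{patchwork} is a subdivision of $\Delta_d$ into lattice polygons $\sigma$, called cells, together with polynomials $f_\sigma=\sum f_{\sigma,\omega}z^\omega$. We require that $f_\sigma$ have Newton polygon $\sigma$ and be a monomial multiple of one of the fixed blocks. The \emph{gluing equations} are
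\begin{equation}\label{eq:glue}
\alpha_\omega-l_\sigma(\omega)=\log f_{\sigma,\omega}\qquad(\omega\text{ a vertex of }\sigma).
\end{equation}
The unknowns are a complex number $\alpha_\omega$ for each vertex and a complex affine function $l_\sigma$ for each cell.

\begin{definition}
A patchwork is \emph{rigid} if the left-hand sides of \eqref{eq:glue} are linearly independent, the space of solutions has dimension $9$, and some solution satisfies
\begin{equation}\label{eq:concave}
\Re l_\sigma(\omega)\ge\Re l_\tau(\omega)+d^6
\end{equation}
for all cells $\sigma,\tau$ and all lattice points $\omega\in\tau\setminus\sigma$.
\end{definition}

Fix such a solution, and nine vertices $\omega$ whose $\alpha_\omega$ are coordinates on the space of solutions. For $F=\sum a_\omega z^\omega\in\Gamma(\Delta_d)$, put $F_\sigma=\sum a_\omega e^{-l_\sigma(\omega)}z^\omega$. Up to a constant factor, this is $F$ in rescaled coordinates.

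\begin{proposition}\label{prop:patch}
Given a rigid patchwork with $d$ large, there is $F\in\Gamma(\Delta_d)$ with $a_\omega=e^{\alpha_\omega}$ at the nine vertices and with the following properties.
\begin{enumerate}[{\rm(1)}]
\item All coefficients of $F_\sigma-f_\sigma$ are $O(e^{-d^5})$. The singular points of the projective curve $F=0$ correspond bijectively to those of the $f_\sigma$, and have the same types.
\item The polynomials near $F$ with the same singularities form a manifold, on which the nine coefficients are local coordinates.
\item Call two edges linked if they belong to one cell with irreducible block, or are opposite edges of a plain crossing. If any two edges are joined by a chain of links, then $F$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
When dealing with a cell $\sigma$, we divide by a monomial so that $0\in\sigma$. Let $K_\sigma\subset\Gamma(\sigma)$ be a complement to the kernel of \eqref{eq:T1}. Persistence of the nodes and cusps of $f_\sigma$ is expressed by holomorphic equations whose differential is \eqref{eq:T1}. Hence, for every small holomorphic function $G$ near the singular points, there is a unique small $\xi_\sigma(G)\in K_\sigma$ such that $f_\sigma+\xi_\sigma(G)+G$ retains them. The map $\xi_\sigma$ is holomorphic, and $\xi_\sigma(0)=0$.

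Write $F_\sigma=F'_\sigma+F''_\sigma$, where $F'_\sigma$ is the part supported in $\sigma$. We now let the $l_\sigma$ vary, and solve
\begin{equation}\label{eq:nonlinear}
F'_\sigma=f_\sigma+\xi_\sigma(F''_\sigma)\qquad\text{for all }\sigma.
\end{equation}
As unknowns we take $\alpha_\omega=\log a_\omega$ at the vertices, the values of each $l_\sigma$ at three vertices of $\sigma$, and the coefficients of $F'_\sigma$ at the interior points of $\sigma$. Consider the unit polydisc about the point given by the blocks and the fixed solution. On it, \eqref{eq:concave} gives $F''_\sigma=O(e^{-d^6/2})$ on any fixed compact subset of $(\C^\times)^2$. Up to holomorphic errors of this size, \eqref{eq:nonlinear} consists of \eqref{eq:glue} and of equations prescribing the interior coefficients. Once the nine unknowns are fixed, this linear system is invertible. It has $O(d^2)$ rows, each with boundedly many non-zero entries, taken from a finite set of rational numbers. By Cramer's rule its inverse has norm $e^{O(d^2)}$. The contraction principle now gives a unique solution of \eqref{eq:nonlinear} within $e^{-d^6/3}$ of the centre, and it depends holomorphically on the nine unknowns. Every polynomial in $\Gamma(\sigma)$ near $f_\sigma$ is, in a unique way, a small rescaling of an element of $f_\sigma+K_\sigma$. Thus (2) holds, and so does (1) once we exclude further singular points.

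Put $H(\omega)=\Re l_\tau(\omega)$ for a cell $\tau\ni\omega$. For $z\in(\C^\times)^2$, let $m(z)$ be the maximum of $e^{H(\omega)}|z^\omega|$, and let $\Sigma$ be the set of $\omega$ with $e^{H(\omega)}|z^\omega|\ge e^{-d^3}m(z)$. Let $\sigma$ be a cell containing the barycentre of $\Sigma$. The affine function $\Re l_\sigma(\omega)+\log|z^\omega|$ is at most $\log m(z)+O(1)$ on $\sigma$. So the mean of $\Re l_\sigma-H$ over $\Sigma$ is at most $d^3+O(1)$. Each term of this mean is bounded below by a constant, and $|\Sigma|\le d^2$. Therefore \eqref{eq:concave} forces $\Sigma\subset\sigma$.

Consequently, near $z$, the rescaled polynomial and its logarithmic derivatives agree with those of $f_\sigma$, up to $o(1)$ times the largest monomial of $\sigma$. Away from the singular points, $|f_\sigma|+|x\partial_xf_\sigma|+|y\partial_yf_\sigma|$ is at least a constant times this monomial. This follows from compactness of the toric surface of $\sigma$, since the truncations of $f_\sigma$ to the edges are binomials. Hence there are no further singular points in the torus. The resulting bound $|F|+|xF_x|+|yF_y|\ge m(z)/O(d)$ holds up to the three coordinate lines, so the curve is smooth along them and transverse to them.

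Finally, the part of the curve on which the two monomials of an edge dominate is an annulus. The annuli of linked edges are joined in the smooth locus. Every component of the curve meets a coordinate line, and hence contains one of the annuli. This proves (3).
\end{proof}

\section{Construction of a network}\label{sec:network}

We put $e_1=(-1,0)$, $e_2=(0,-1)$, $e_3=(1,1)$. A \emph{wire} is a segment of rational slope in $\R^2$, or a ray in one of the directions $e_i$. Its \emph{offset} is $\det(a,p)$, where $a$ is a fixed primitive vector along the wire and $p$ is a point of it.

A \emph{network} is a finite set of wires with finitely many junctions. A \emph{junction} is a point, together with some wires that pass through it or end there. Their outgoing primitive directions must form a trivalent star or one of the stars of Proposition~\ref{prop:blocks}. Every end of a wire must belong to a junction. Other intersections, and even overlaps, are disregarded until Section~\ref{sec:general}. A junction of $k$ wires imposes $k-2$ linear \emph{junction equations} on their offsets, which express concurrency. Any nearby solution of these equations is again a network.

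We use three kinds of parts.
\begin{itemize}
\item A \emph{tropical line} consists of three rays $e_1,e_2,e_3$ from one junction, its vertex.
\item A \emph{ruler} is a segment of direction $e_i+ke_j$, where $i\ne j$ and $|k|\ge5$. A ruler and two wires of directions $e_i,e_j$ passing through one point form a star of type $(|k|,|k|;2)$. Such a junction is called a \emph{triple point}.
\item A \emph{tail} closes a loose end of a wire by a tree with trivalent junctions and short segments. We split the direction into its two Farey parents repeatedly, until only the $e_i$ remain. We can also split $e_i=(-e_j)+(-e_k)$, followed by $-e_j=e_i+e_k$ and $-e_k=e_i+e_j$. We make sure that the tree has a junction, and then apply this last operation once to every leaf. Thus the leaves of a tail are rays that come in \emph{sibling} pairs of different directions, and the wire leading to such a pair does not touch the root.
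\end{itemize}

Everything in Sections~\ref{subsec:frame}--\ref{subsec:pin} is independent of $d$.

\subsection{The frame}\label{subsec:frame}

The group $\mathfrak S_3\subset\GL_2(\Z)$ permutes the $e_i$. Let $\Omega$ be the open convex $12$-gon whose vertices are the orbits of $(11,0)$, $(12,6)$, $(11,11)$. Its sides are called \emph{arms}. The lower and upper arms at $T=(12,6)$ have directions $e_3-5e_2$ and $e_3+6e_2$, so arms can carry triple points.

The \emph{frame} consists of the arms and of the configurations in Table~\ref{table:frame}, together with their images under $\mathfrak S_3$. The points $P_j$ and their images under $(x,y)\mapsto(x-y,-y)$ form a \emph{corner}. It is scaled down and translated to replace the vertex $(11,0)$, so that $P_4$ and its mirror image become ends of arms. Likewise the points
\[
Q_1=(1,0),\quad Q_2=(2,-2),\quad Q_3=(3,-5),\quad Q_4=(4,-9)
\]
and their images under $(x,y)\mapsto(y,x)$ form a corner replacing $(11,11)$. The point $T'$ lies slightly to the right of $T$. The \emph{inward wires} run a short distance into $\Omega$, where they will receive tails. At $P_4$, the directions $\pm e_3$ form a single wire.

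\begin{table}[ht]
{\small
\[
\begin{array}{l|l|l|l|l}
\text{junction}&\text{to other junctions}&\text{rays}&\text{inward}&\text{type}\\ \hline
P_0=(0,0)&(2,5),(-3,-5)&e_2,e_3&&(1,5;0)\\
P_1=(2,5)&(-2,-5),(2,3),(1,2)&&-e_2,-e_3&(1,4;1)\\
P_2=(4,8)&(-2,-3),(1,3)&e_2,e_3&&(1,3;0)\\
P_3=(5,11)&(-1,-2),(-1,-3),(1,5)&e_2,e_3&&(1,4;1)\\
P_4=(6,16)&(-1,-5),(1,6)&e_2,e_3&-e_3&(4,5;1)\\
Q_j&(-1,j),(1,-j-1)&e_3&e_1&(j,j+2;0)\\
T&(-1,-6),(-1,5),(1,0)&e_3&&(1,11;0)\\
T'&(-1,0)&e_2,e_3&&\text{trivalent}
\end{array}
\]}
\caption{Junctions of the frame}\label{table:frame}
\end{table}

The coordinates show that, away from the junctions, wires of the frame meet only in transverse double points. We call the offset of the ray $e_2$ at $T'$, and its five analogues, the \emph{outer offsets}. In each of the three corners of type $Q$, we call the inward wire at one copy of $Q_1$ \emph{dependent}. Then the offsets of the arms, the offsets of the other inward wires, and the six outer offsets are free coordinates on the solutions of the junction equations of the frame. Indeed, each junction is determined by two of its wires, in the orders $P_4,P_1,P_3,P_2,P_0$ and $Q_4,\dots,Q_1$ and $T,T'$.

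\subsection{The skeleton and the boxes}\label{subsec:skeleton}

The \emph{skeleton} is a union of trees in which certain crossings of leaves, called \emph{sites}, are marked. In each tree, one leaf carries no site and every other leaf carries exactly one. All junctions and sites lie in the central part of $\Omega$. There are two groups of trees.

(a) The tree $X$ has a junction with a segment $S$ of direction $(-1,-6)$, a segment $S'$ of direction $(1,7)$, and a ray $E$ of direction $e_2$. The two segments end in tails. All junctions of $X$ are very close to the origin. The number of leaves of $X$ is the same in the three directions, and we make it odd by splitting a leaf if necessary. The leaves other than $E$ can then be grouped into pairs of different directions. For a pair with directions $e_i,e_k$, let $e_j$ be the third direction, and add the tropical lines with vertices $e_i-e_j$ and $e_k-e_j$. Their rays $e_j$ cross the two leaves, and the two tropical lines cross each other at $-2e_j$. These three crossings are sites.

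(b) We add two translates of the triple of tropical lines with vertices $e_1,e_2,e_3$. In each triple, the three pairwise crossings are sites. The first triple is placed so that one of its horizontal rays, $H$, crosses $S$. In the second triple, the site at which the directions $e_1$ and $e_2$ meet is the \emph{main site}.

In a tree, the offset of a wire is, up to sign, the sum of the offsets of the leaves behind it. Hence, after a small general displacement, the straight lines containing the wires of the skeleton are distinct, and three of them meet only at a junction.

At a site $p$ with directions $e_i,e_j$, we introduce coordinates $(u,v)$ by
\[
p+\epsilon\,(-u\,e_i+7v\,e_j),
\]
where $\epsilon\neq0$ is a small rational number depending on the site. The \emph{box} is the square $0\le u,v\le1$. Across it we lay the three short rulers
\begin{equation}\label{eq:box}
v=u,\qquad v=2u,\qquad v=2u-1.
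\end{equation}
Their three offsets are equivalent to the data $(p,\epsilon)$. The boxes are so small that the general position above persists when the leaves move within their boxes. We make the following choices.
\begin{itemize}
\item At the main site, $(i,j)=(1,2)$ and $\epsilon>0$. Its rulers are the \emph{main rulers}.
\item At a site on a leaf of $X$, the sign of $\epsilon$ is such that increasing the box coordinate of the leaf raises the segment, $S$ or $S'$, to whose tail it belongs.
\item For one tropical line $\ell_0$ in (a), both rays carrying sites are of the form $u=\text{const}$.
\end{itemize}
Finally, let $R\subset\Omega$ be a ruler of slope $6$ that crosses all possible positions of $H$.

\subsection{Pinning}\label{subsec:pin}

Let $U$ be the triangle $0<v<2u-1<1$ in the main box. If a tropical line has its vertex in $U$, then its rays $e_1$ and $e_2$ pass through all points of the box at which their straight lines meet main rulers.

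An \emph{auxiliary ruler} is an additional ruler in $\Omega$ of direction $e_i\pm5e_j$. We define pinning recursively.
\begin{itemize}
\item A tropical line with vertex in $U$ is pinned. Its rays $e_1,e_2$ are called \emph{inputs}.
\item A ray is pinned by a triple point with an auxiliary ruler and a ray of a pinned tropical line.
\item A tropical line with vertex outside $U$ is pinned by pinning two of its rays.
\item A ruler is pinned by a triple point with rays of two pinned tropical lines.
\end{itemize}
New tropical lines are used at every step, so a pinning is a finite tree. We require that no ruler occur twice in one pinning. A \emph{kit} is a finite sequence of auxiliary rulers, each pinned by means of the earlier ones. Superposed copies of a kit are regarded as disjoint kits.

\begin{lemma}\label{lem:kit}
For every $q\in\Omega$, there is a kit by means of which every tropical line with vertex sufficiently close to $q$ can be pinned.
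\end{lemma}

\begin{proof}
The points with this property form an open set containing $U$. Let $\psi$ be a smooth exhaustion function on $\Omega$ without critical points outside $U$. If the lemma fails, let $q$ minimize $\psi$ among the points at which it fails. Since $e_1+e_2+e_3=0$, we have $d\psi_q(e_j)>0$ for some $j$. Fix a small $t>0$ with $\psi(q-te_j)<\psi(q)$.

Let $i$ be either of the two other indices. One of the vectors $e_i\pm5e_j$ is not annihilated by $d\psi_q$. Take an auxiliary ruler of this direction through $q+se_i$, where $s>0$ is very small. It enters the set $\{\psi<\psi(q)\}$, so it can be pinned there. The tropical line with vertex $q+se_i-te_j$ can also be pinned, and its ray $e_j$ passes through $q+se_i$. This pins the ray $e_i$ from $q$. The same rulers work for all points near $q$. Doing this for both $i$, with disjoint kits, we obtain a contradiction.
\end{proof}

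Rulers need tails, and pinning the leaves of these tails with new rulers would never end. The frame serves to avoid this. We show that, if arms may be used like auxiliary rulers, then \emph{finitely many kits suffice to pin every ray that starts in $\Omega$ and leaves it through an interior point $q$ of an arm}. By symmetry, suppose that $q$ lies on an arm at $T$. The direction of the ray is then $e_2$ or $e_3$.
\begin{itemize}
\item If it is $e_2$, we make a triple point at $q$ with the ray $e_3$ of the tropical line with vertex $q-e_3$. These vertices lie in a compact subset of $\Omega\setminus\overline U$, so Lemma~\ref{lem:kit} gives finitely many kits that suffice to pin all these tropical lines.
\item If it is $e_3$, we take the tropical line whose vertex lies above $q$ at height $23/2$. Its ray $e_2$ crosses both arms at $T$. It makes a triple point with our ray at $q$, and we pin it on the other arm as in the first case. Its ray $e_1$ passes through $(6,23/2)\in\Omega$, where we pin it with a fixed auxiliary ruler.
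\end{itemize}
We use disjoint kits for rays of different directions.

We now assemble a network $\NNN_0$. It contains the frame, the box rulers, $R$, and the kits just described, but not the trees of the skeleton. With further kits, and tropical lines whose vertices are outside $\overline U$, we pin the following.
\begin{itemize}
\item Each box ruler other than the main rulers.
\item The ruler $R$ \emph{twice}, once on each side of the possible positions of $H$. One of these two triple points is denoted by $J_*$.
\item Each arm. The lower arm at $T$ is pinned like a ruler. For the upper arm we use the ray $e_3$ of a pinned tropical line, and a ray $e_2$ as in the second case above, pinned on the lower arm.
\end{itemize}
Next we attach tails, with junctions in $\Omega$, to all rulers and inward wires, in such a way that no leaf passes through a vertex of $\Omega$. We make the corners so small that all these leaves miss them. In the tail of a ruler or of a dependent inward wire, we pin all leaves but one. In the other tails we pin all leaves. This needs no new rulers. By adding a tropical line with vertex in $U$ if necessary, we arrange that the number $r$ of inputs is divisible by $4$.

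Omit the equation of $J_*$, and keep the main rulers fixed. Then the box coordinates $t_1,\dots,t_r$ of the inputs, together with the six outer offsets, are free \emph{parameters} for $\NNN_0$. Indeed, using every equation exactly once, we determine in succession the kits, the other pinned rulers and the arms, the pinned leaves, the independent inward wires, the frame, and the rest of the tails. The omitted equation becomes
\[
\phi(t_1,\dots,t_r)=0,
\]
where $\phi$ is affine with rational linear part. At least four inputs occur in $\phi$, since each of the four rays pinning $R$ depends on an input of its own.

\subsection{Cycles and combs}\label{subsec:combs}

Let $d$ be large. Put $N=\lfloor\sqrt d\rfloor$ and $M=2^N-1$, and let $D(t)=2t\bmod1$. We choose parameters in a small fixed cube about the initial ones, with
\begin{equation}\label{eq:eta}
t_s\in M^{-1}\Z,\qquad \eta:=\phi(t)\ne0,\qquad \eta=O(2^{-N}).
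\end{equation}
The three wires of $J_*$ then form a tiny triangle. We continue to count $J_*$ as a junction. We enlarge $\NNN_0$ to $\NNN$ as follows.

For each input $t_s$, the \emph{cycle} of $t_s$ consists of the $2N$ wires $u=D^it_s$ and $v=D^it_s$ $(i\in\Z/N)$ in the main box. One of them is the input itself. The points $(D^it_s,D^it_s)$ and $(D^it_s,D^{i+1}t_s)$ lie on the rulers \eqref{eq:box}, and we declare them to be triple points. This adds $N'=rN-r/2$ wires in each of the two directions. Note that $N'$ is even.

Let $n$ be an even number. Put $k=N'$ for the two other sites of the second triple, and $k=n$ for all remaining sites. In each of these boxes, the \emph{comb} consists of the wires $u=\theta$ and $v=\theta$, where $\theta=a/(k+1)$ and $a=1,\dots,k$. Its triple points are $(\theta,\theta)$ and $(\theta,D\theta)$. The map $D$ permutes the numbers $\theta$.

Every tree of the skeleton that does not pass through the main site contributes one copy for each $\theta$, whose leaves in the boxes are the comb wires with coordinate $\theta$. We write $S_\theta,S'_\theta,E_\theta,H_\theta$ for the copies of $S,S',E,H$. Each of the two tropical lines through the main site contributes $N'$ copies, obtained by matching the new cycle wires with the comb wires in a fixed order. Finally, we may add up to $n/2$ further copies of $\ell_0$. Such a copy has the coordinate $u=a/(2n+2)$, with $a\le n$ odd, in both of its boxes, and triple points at $(u,2u)$.

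The number of rays of $\NNN$ in each direction is $b_0+3N'+b_1n+j$, where $b_0,b_1$ are constants and $j$ is the number of further copies of $\ell_0$. We choose $n$ and $j<2b_1$ so that this number is $d$. Then $n\sim d/b_1$.

\begin{lemma}\label{lem:solve}
Omit the equation of $J_*$, and give the other junction equations of $\NNN$ arbitrary right-hand sides. For arbitrary values of the outer offsets and of the offsets of the main rulers, there is a unique solution. It is bounded by a constant times the maximum of the data.
\end{lemma}

\begin{proof}
In a cycle, or in a $D$-orbit of a comb, the equations have the form $v_i=u_i+*$ and $v_{i+1}=2u_i+*$, with cyclic indices. Thus $u_i=u_{i+1}/2+*$, which has a unique solution, bounded as stated. So the main rulers determine the cycles, and in particular the inputs. These determine $\NNN_0$ as in Section~\ref{subsec:pin}. The other box rulers then determine the combs, and the combs and cycles determine the copies of the trees. The number of stages is independent of $d$.
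\end{proof}

\begin{remark}\label{rem:slope}
No wire of finite slope greater than $6$ crosses $S_\theta$. The auxiliary rulers, $R$, the inward wires, and their tails contain no such wire, nor does the tail of $S$. The segments of the tail of $S'$, the box rulers with the segments of their tails, and the rest of the frame are far from $S$. By our choice of signs, the broken lines $S_\theta\cup S'_\theta$ are pairwise disjoint.
\end{remark}

\section{General position}\label{sec:general}

\begin{proposition}\label{prop:general}
For $d$ large, the parameters can be chosen so that \eqref{eq:eta} holds with a prescribed sign of $\eta$, and the following hold when the triangle $J_*$ is regarded as a point.
\begin{enumerate}[{\rm(1)}]
\item Wires meet only in junctions and in transverse double points, called crossings. Consecutive such points on a wire are at distance at least $d^{-11}$.
\item The vertical line containing $E_\theta$ is at distance at least $d^{-11}$ from every junction and crossing that does not lie on $E_\theta$.
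\end{enumerate}
\end{proposition}

The \emph{gap} of two parallel wires is the difference of their offsets. The gap of three pairwise non-parallel wires, with directions $a_k$ and offsets $\mu_k$, is
\[
\det(a_2,a_3)\mu_1+\det(a_3,a_1)\mu_2+\det(a_1,a_2)\mu_3 .
\]
We call the following wires \emph{basic}: the rulers, the wires of the frame, the comb wires, and all wires in the copies of trees that do not pass through the main site. The other wires are \emph{free}.

It suffices to make all gaps at least $d^{-10}$ in absolute value, with the following exceptions, which are harmless by construction:
\begin{enumerate}[(i)]
\item triples of wires of one junction;
\item pairs and triples of wires of the frame;
\item pairs and triples of box rulers and basic wires of copies that do not all come from a single wire, junction or site of the skeleton;
\item the pair of parallel main rulers, and triples obtained from (i) by exchanging these two rulers.
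\end{enumerate}

Cut each cycle at one of its triple points, and lift the indices $i$ to consecutive integers, keeping the input at $i=0$. The \emph{linear part} of a gap is obtained by replacing $D^it_s$ with $2^it_s$, dropping constants, and restricting to $d\phi=0$. Equivalently, let $W$ be the space of solutions of all junction equations of the cut network, including that of $J_*$, in which the three main rulers pass through one point. Gaps are invariant under translations, and the linear part is the gap as a function on $W$.

\begin{lemma}\label{lem:linear}
Apart from the exceptions {\rm(i)--(iv)}, no gap vanishes on $W$.
\end{lemma}

\begin{proof}
We identify the two parallel main rulers. The incidence graph of the free wires and the junctions lying on them is a forest. Each of these junctions has three wires, of which at most one is basic; if there is one, we call it the \emph{label}. Hence any solution for the basic wires extends to the free wires. Suppose that a gap vanishes on $W$. Write it as a combination of the equations of $W$, and let $\JJJ$ be the set of junctions of the forest that occur.

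Suppose that $\JJJ$ is empty. Then all our wires are basic. The frame, the collection of boxes, $R$, and the individual auxiliary rulers have mutually independent offsets. So, apart from (ii) and (iii), our wires come from one wire, junction or site of the skeleton. Regard the sizes $\epsilon$ of the boxes other than the main box as independent variables. Two copies of a wire have gap $(\theta_1-\theta_2)L$, where $L$ is a non-zero linear form in these sizes. Copies of the three wires at a junction have gap $(\theta_1-\theta_3)L_1+(\theta_2-\theta_3)L_2$, where $L_1,L_2$ are non-zero forms in disjoint sets of sizes. In one of these boxes, the only concurrent triples are the declared triple points. Thus we are in case (i) or (iv).

Suppose that $\JJJ$ is not empty. A free wire lying on exactly one junction of $\JJJ$ must be one of our two or three wires. Hence $\JJJ$ spans a tree with two or three ends, and contains at most one junction without a label. Let $\JJJ'$ be obtained from $\JJJ$ by removing the triple points of the cycles. We claim that $|\JJJ'|\le1$. This is clear if no junction of $\JJJ'$ has a label, so assume that some junction has one.

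If $\JJJ$ contains the root of a tail, then it has no other label, by the shape of the tails. Otherwise the labels of $\JJJ'$ come from one pinning, or from the pinnings of two sibling leaves, together with at most two comb wires. They are linearly independent modulo the main rulers, unless two sibling leaves use the same arm. Even then they do not all cancel. Indeed, say that the arm is the lower arm $y=6x+b$ at $T$. If the leaf $e_3$ reaches it through the upper arm, then the upper arm occurs only once. Otherwise the leaves $x=\xi$ and $y-x=\xi'$ meet the wires $y-x=\nu$ and $x=\nu'$ on the lower arm, and the horizontal wire leading to them has height
\[
\xi+\xi'=\nu/5+5\nu'+4b/5,
\]
in which $b$ survives.

It follows that one of our wires is basic, and that its offset is a combination of the labels. Then $\JJJ$ spans a path with non-parallel ends, and all its junctions have labels. Suppose that $\JJJ'$ has two or more labels. There are three possibilities.
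\begin{itemize}
\item One label is an auxiliary ruler. Its offset occurs in no other basic wire, which is a contradiction.
\item The labels are the two arms at a point such as $T$. Then the ends of the path are parallel, which is a contradiction.
\item The labels are comb wires belonging to copies of the two tropical lines through the main site. A basic wire depending on both of their boxes belongs to a copy of the third tropical line of that triple. Its offset involves the positions of these boxes in the other comb directions, which is again a contradiction.
\end{itemize}
This proves the claim. If $\JJJ'$ has a label, then our basic wire is that label.

If $\JJJ'$ is empty, then our free wires belong to one cycle, and a remaining wire is a main ruler. Parallel wires of a cycle have different offsets. The wires $u=2^it_s$ and $v=2^jt_s$ meet on a main ruler only if $j=i$ or $j=i+1$. So we are in case (i) or (iv).

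Finally, let $\JJJ'=\{J\}$. Then our three wires $w_k$ correspond to the three wires $\bar w_k$ of $J$, in such a way that $w_k=\bar w_k$ or both lie in one cycle. Equality holds for at least one $k$, and we may assume that it fails for another. Then $J$ is the vertex of a tropical line or a triple point on an auxiliary ruler. So the determinants in the gaps of both triples have absolute values in $\{1,4,5,6\}$. With the origin at the common point of the main rulers, the ratio $c_k$ of the offsets of $w_k$ and $\bar w_k$ is a power of $2$ if the wires are parallel, and is $\pm7^{\pm1}$ times a power of $2$ otherwise. The two gaps give proportional relations, so no factor $7$ can occur. Hence $w_k$ is parallel to $\bar w_k$ for all $k$, the determinants agree, and all $c_k$ are $1$. Thus $w_k=\bar w_k$ for all $k$, and we are in case (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
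Choose the outer offsets uniformly in their intervals. Choose $t$ uniformly among the points of $(M^{-1}\Z)^r$ in the cube with $0<\pm\phi(t)\le C_0/M$, where $C_0$ is a large constant. The number of these points is at least a constant times $M^{r-1}$. Hence, if $t_{s_0}$ occurs in $\phi$, the joint law of the other inputs is bounded by a constant times the uniform law on $(M^{-1}\Z/\Z)^{r-1}$.

Consider a gap $\Phi$ that is not exceptional. It involves at most three numbers $D^it_s$ with $i\ne0$. Choose $t_{s_0}$ occurring in $\phi$ and different from these $t_s$. We eliminate it from $\Phi$ by subtracting a multiple of $\phi$, which changes $\Phi$ by $O(2^{-N})$. Cut the cycles so that $0$ and the indices that occur lie in an interval of length at most $3N/4$. The coefficients of $\Phi$ are bounded, and they have a common denominator $Q=O(d^2)$. By Lemma~\ref{lem:linear}, some outer offset or some input $t_s$ has a non-zero coefficient in the linear part.

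In the latter case, $t_s$ contributes $k\,2^{i}t_s$ to $Q\Phi$ modulo $1$, where $k$ is a non-zero integer of size $O(d^22^{3N/4})$, and $2$ is inverted modulo $M$ if $i<0$. Under the uniform law, this term is equidistributed in a subgroup of $\R/\Z$ of order at least $M/|k|$, which exceeds every fixed power of $d$. So in both cases the probability that $|\Phi|<2d^{-10}$ is $O(d^{-8})$. There are only $O(d^3)$ gaps.
\end{proof}

The union of the wires is now a tropical curve of degree $d$ with all weights $1$. It is dual to the subdivision of $\Delta_d$ defined by a concave piecewise affine function $h$ (see \cite{Mi}). We merge the three parallelograms at $J_*$ into a hexagon, and obtain a patchwork as follows. To each junction we assign an irreducible block with its star. To the crossings of the $H_\theta$ with the $S_{\theta'}$ and with $R$, we assign the block $g$ of Example~\ref{ex:g}. All other crossings are plain. These blocks can be taken from a finite set independent of $d$.

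\begin{proposition}\label{prop:rigid}
For one of the two signs of $\eta$, this patchwork is rigid.
\end{proposition}

\begin{proof}
To an edge $[\omega,\omega']$ of the subdivision, attach $\mu=\alpha_{\omega'}-\alpha_\omega$. For $\alpha=h$ and a suitable orientation, this is the offset of the dual wire. After elimination of $l_\sigma$, the equations \eqref{eq:glue} for $\sigma$ say that the numbers $\mu$ on its edges, shifted by constants depending on the block, are the offsets of concurrent lines. Conversely, numbers $\mu$ with this property sum to zero around each cell, so they come from some $\alpha$, which is unique up to a constant.

In particular, consecutive numbers $\mu$ along a wire differ by a bounded constant. This constant is $0$ at a plain crossing. At a crossing of $R$ with an $H_\theta$, its real part is a fixed number $\gamma=\pm2\log(3\sqrt3/16)\neq0$. Keeping one unknown for each wire, we turn \eqref{eq:glue} into the junction equations with right-hand sides of size $O(d)$. Write them as
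\[
L'\mu=c',\qquad L_*\mu=c_*,
\]
where the last equation is that of $J_*$. By Lemma~\ref{lem:solve}, $L'$ is surjective and its kernel has dimension $9$. The offsets $\mu^0$ of $\NNN$ satisfy $L'\mu^0=0$ and $L_*\mu^0=\eta\neq0$. Hence the gluing equations are independent, and their solutions form a space of dimension $8+1$.

It remains to find a solution with \eqref{eq:concave}, and for this we may pass to real parts. Let $\mu^1=O(d)$ be the solution of $L'\mu^1=c'$ in which the nine offsets of Lemma~\ref{lem:solve} vanish. Apart from $R$, the computation of $c_*-L_*\mu^1$ involves only main rulers, cycles, auxiliary rulers and pinned tropical lines. Each of their wires passes through $O(N)$ junctions, and all its crossings are plain. The ruler $R$ crosses the $n$ wires $H_\theta$ between its two triple points. Therefore
\[
c_*-L_*\mu^1=\gamma'n+O(N),
\]
where the constant $\gamma'\neq0$ does not depend on the parameters. We prescribe the sign of $\eta$ to be that of $\gamma'$. Then
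\[
\mu=\mu^1+\lambda\mu^0,\qquad\lambda=(c_*-L_*\mu^1)/\eta,
\]
is a solution, with $\lambda\ge2^N$ and $\lambda\eta=O(d)$.

Let $h_\sigma$ be the affine function equal to $h$ on $\sigma$; for the hexagon, use one of its three parallelograms. Then $\Re l_\sigma=\lambda h_\sigma+O(d^3)$ on $\Delta_d$. Let $\omega\notin\sigma$ be a lattice point of $\Delta_d$. The line through some edge of $\sigma$ separates $\omega$ from $\sigma$; let $\sigma'$ be the cell across this edge. Concavity and Proposition~\ref{prop:general}(1) give
\[
h(\omega)\le h_{\sigma'}(\omega)\le h_\sigma(\omega)-d^{-12}.
\]
Since $2^Nd^{-12}$ exceeds every fixed power of $d$, we obtain \eqref{eq:concave}.
\end{proof}

\section{Braid monodromy}\label{sec:monodromy}

Let $\zeta$ assign a sixth root of unity $\zeta_\sigma$ to each of the $n^2$ cells $\sigma$ dual to the crossings $H_\theta\cap S_{\theta'}$. We replace the block $g(x,y)$ on $\sigma$ by $g(\zeta_\sigma x,y)$. By Example~\ref{ex:g}(b), the gluing equations do not change. Using the same solution and the same nine vertices for all $\zeta$, we obtain from Proposition~\ref{prop:patch} pairwise distinct polynomials $F_\zeta$. Let $C_\zeta$ be the corresponding curves.

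The proofs above describe their shape. Under $(x,y)\mapsto(\log|x|,\log|y|)$, the curve $C_\zeta$ lies within a distance polynomial in $d$ from the dilated network $\lambda\NNN$. Near each junction or crossing it is a small equisingular perturbation of the block, and between them it is close to a cylinder $z^a=\text{const}$.

We project to the $x$-line from $(0:1:0)$. We also need slightly more general surfaces, which we call \emph{Hurwitz curves} (compare \cite{KK2}). These are compact sets avoiding the centre that project by local diffeomorphisms except at finitely many points, near which they are complex curves with at most a node or a cusp. Their braid monodromy type is computed from a generic centre close to $(0:1:0)$. The non-generic centres nearby lie on finitely many complex lines, so the generic ones form a connected set. Hence this type is well defined, and it is constant in equisingular families of Hurwitz curves.

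Suppose that, near a circle $|x|=\rho$ without critical values, $C_\zeta$ has a single-valued sheet $y=A(x)$ that follows $S_\theta$ and whose modulus differs from that of all other sheets. To \emph{twist} this sheet is to multiply it by $e^{\sqrt{-1}\chi(|x|)}$, where $\chi$ passes from $0$ to $\pm2\pi$ in a thin annulus just inside the circle.

\begin{lemma}\label{lem:twist}
Twisting does not change the braid monodromy type. The same holds for any Hurwitz curve that agrees with $C_\zeta$ over a neighbourhood of $|x|\ge\rho$.
\end{lemma}

\begin{proof}
Near the upper end of $E_\theta$, the sheet following $S_\theta$ is approximately $y=\text{const}\cdot x^6(x-a)$. The ray $E_\theta$ meets other wires only in plain crossings. So this sheet continues along $E_\theta$ to a holomorphic function $A$ on a small disc about $a$, with one simple zero. Let $B$ be a smaller disc about this zero, which $A$ maps biholomorphically onto a round disc centred at $0$. We take $B$ of fixed small size relative to $|a|$. By Proposition~\ref{prop:general}(2), the other sheets are single-valued and pairwise disjoint over $B$. The upper ones stay outside $A(B)$, and each lower one stays inside $A(B)$ and meets $A$ in one node.

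Fix $x_1\in\partial B$. A loop based at $A(x_1)$ in the complement of the other sheets defines a braid, in which only $A$ moves. Shrinking the argument of the other sheets to a point of $B$ deforms them to constants, and the nodes persist by Rouch\'e's theorem. Therefore the braid monodromy over $B$ is given by a geometric basis of loops in $A(B)$ around the lower sheets.

Choose a simple path in $|x|\ge\rho$ from a point $x_0$ with $|x_0|=\rho$ to $x_1$, avoiding the critical values, along which $A$ follows $S_\theta$. We can arrange that other sheets only enter, and never leave, the disc $|y|<|A(x)|$. Indeed:
\begin{itemize}
\item At a plain crossing with a non-vertical wire, we go radially and use Remark~\ref{rem:slope}.
\item At a crossing with a vertical wire, we stay away from the corresponding value of $x$.
\item At a block $g$, the two roots satisfy $4\beta=2+y_1/y_2+y_2/y_1$. Their moduli are equal exactly on the graph $\beta^{-1}[0,1]$, which has two faces. We cross it once, and the smaller root becomes the larger one.
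\end{itemize}
Hence there is a parallel transport along the path that carries $Y=\{|y|\le|A(x_0)|\}$ into $A(B)$. Any two geometric bases of a punctured disc are Hurwitz equivalent, by Artin's theorem. So, with base point $x_0$, the braid monodromy can be written as
\[
\mathbf F\cdot\mathbf G\cdot\mathbf F' .
\]
Here $\mathbf F$ is the factorization over $|x|<\rho$, and $\mathbf G$ is given by a geometric basis of loops in $Y$. Let $b$ and $t$ be the products of $\mathbf F$ and of $\mathbf G$. The braid $t$ moves $A$ once along $\partial Y$. Twisting replaces $\mathbf F$ by its conjugate $\mathbf F^{t^{\pm1}}$, and changes nothing else.

The braid $b$ is the monodromy along $|x|=\rho$, so it preserves $Y$ and $A(x_0)$. Hence it commutes with $t$, and $\mathbf G^b$ is again given by a geometric basis in $Y$. We obtain Hurwitz equivalences
\[
\mathbf F\cdot\mathbf G\;\sim\;\mathbf G\cdot\mathbf F^t\;\sim\;\mathbf F^t\cdot\mathbf G^b\;\sim\;\mathbf F^t\cdot\mathbf G .
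\]
For the other sign, apply this to $\mathbf F^{t^{-1}}$, whose product is also $b$. A small displacement of the centre only refines factors of $\mathbf F$ and $\mathbf F'$, and does not affect the argument.
\end{proof}

\begin{proposition}\label{prop:bmt}
All the curves $C_\zeta$ have the same braid monodromy type.
\end{proposition}

\begin{proof}
It suffices to compare two choices that differ in one cell $\sigma$, with blocks $f(x,y)$ and $\tilde f=f(e^{2\pi\sqrt{-1}/6}x,y)$. For $0\le s\le1$, replace the equation \eqref{eq:nonlinear} of this cell by
\[
F'_\sigma=(1-s)\bigl(f+\xi(F''_\sigma)\bigr)+s\bigl(\tilde f+\tilde\xi(F''_\sigma)\bigr),
\]
where $\xi,\tilde\xi$ belong to the two blocks. The proof of Proposition~\ref{prop:patch} gives a path of algebraic curves $C^s$ between our two curves. It is equisingular outside a fixed compact set in the rescaled coordinates of $\sigma$.

In these coordinates, consider the annulus $K^{-2}\le|x|\le K^2$, where $K$ is a large constant. Two sheets of $C^s$ over it belong to $\sigma$, and all others have far larger or far smaller moduli. Over the two collars $K^{-2}\le|x|\le K^{-1}$ and $K\le|x|\le K^2$, the two sheets have the form $\text{const}$ and $\text{const}\cdot x^6$, up to a small relative error. The constants do not depend on $s$.

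Over $K^{-1}\le|x|\le K$, replace the two sheets by the curve $f(e^{2\pi\sqrt{-1}s/6}x,y)=0$. Over the collars, interpolate the logarithms of the old and new sheets, continuously in $s$. This gives an equisingular family of Hurwitz curves $\widehat C^s$. The family $f+\xi(\tau F''_\sigma)+\tau F''_\sigma$, $0\le\tau\le1$, joins $\widehat C^0$ to $C^0$.

The rotation multiplies the sheet $\text{const}\cdot x^6$ by $e^{2\pi\sqrt{-1}s}$, and does not move the constant sheet. So, in the same way, $\widehat C^1$ is joined to the curve obtained from $C^1$ by one twist in each collar. We concentrate the twists near circles without critical values, and remove first the outer one and then the inner one by Lemma~\ref{lem:twist}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All wires of $\NNN$ are connected with one another through junctions. So the curves $C_\zeta$ are irreducible by Proposition~\ref{prop:patch}(3). They lie in one variety $\VVV=\VVV(d,\delta,\kappa)$, with $\kappa\ge2n^2$. By \eqref{eq:T1} and the count of unknowns and equations in \eqref{eq:glue},
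\[
\delta+2\kappa=\sum\nolimits_\sigma(\dim\Gamma(\sigma)-3)=\dim\Gamma(\Delta_d)-9=d(d+3)/2-8 .
\]
The members of $\VVV$ therefore have geometric genus $\kappa-3d+9\ge2$, and hence finite stabilizers. Thus all $\PGL_3(\C)$-orbits in $\VVV$ have dimension $8$, and so they are closed in $\VVV$. By Proposition~\ref{prop:patch}(2), the orbit of $C_\zeta$ is also open. It is therefore a connected component.

Fix $\zeta$. The condition that $F_\zeta\circ\Phi$, where $\Phi\in\GL_3(\C)$, have the nine prescribed coefficients is a system of nine equations of degree $d$ in nine unknowns. By Proposition~\ref{prop:patch}(2), every $C_{\zeta'}$ in the orbit of $C_\zeta$ gives an isolated solution, and different $\zeta'$ give different solutions. By B\'ezout's theorem there are at most $d^9$ such $\zeta'$. Hence the curves $C_\zeta$ represent at least $6^{n^2}/d^9$ deformation types. Since $n\sim d/b_1$, the theorem follows from Proposition~\ref{prop:bmt}.
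\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
It suffices to count the components of one dimension $k$. Take as unknowns the coefficients of $F\in\Gamma(\Delta_d)$, points $p_1,\dots,p_\delta,q_1,\dots,q_\kappa\in\C^2$, and numbers $m_1,\dots,m_\kappa$. We require that $F$ lie in a general affine subspace of codimension $k+1$, that the curve $F=0$ be singular at all $p_i$ and $q_j$, and that the Hessian of $F$ at $q_j$ annihilate $(1,m_j)$. Every $k$-dimensional component yields at least $\delta!\,\kappa!$ solutions. They are isolated, because nearby solutions define members of $\VVV(d,\delta,\kappa)$, by semicontinuity of Milnor numbers.

Let $\nu=\dim\Gamma(\Delta_d)+\kappa$. In each of the $\nu$ unknowns that are not coordinates of points, substitute $w^d$ plus a general constant, where $w$ is a new unknown. This multiplies the number of isolated solutions by $d^\nu$, and all equations now have degree at most $3d$. By B\'ezout's inequality, the number of components is at most
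\[
\frac{(3d)^{\nu+2\delta+2\kappa}}{d^\nu\,\delta!\,\kappa!}
=3^{\nu+2\delta+2\kappa}\,\frac{(d^2)^\delta}{\delta!}\,\frac{(d^2)^\kappa}{\kappa!}
\le3^{\nu+2\delta+2\kappa}e^{2d^2}.
\]
Since $\delta+\kappa\le d^2/2$, this is $2^{O(d^2)}$.
\end{proof}

\end{document}
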